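\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\dis}{\mathrm{dist}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tail}{\mathrm{tail}}
\newcommand{\xhdr}[1]{\vspace{2mm}\noindent{\bf #1}}
\SetKwInOut{Parameter}{Parameters}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\title{A Short Proof for Differentially Private Continual Releases\\ of Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm in the continual release model publishes an answer after every update, and its whole sequence of answers has to be differentially private. Epasto, Mao, Mu\~noz Medina, Mirrokni, Vassilvitskii and Zhong showed that the $\ell_p$ frequency moment can be released in this model with pure $\varepsilon$-DP, relative error $1+\eta$ and additive error $\poly\log(Tn)$, in space $\max(1,n^{1-2/p})\cdot\poly\log(Tn)$. Here $T$ is the stream length and $n$ is the universe size. We give a short proof of their theorem for all $p\in[0,\infty)$.

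The algorithm uses a non-private estimate of the moment to set the biases of a few coins. The probability of each outcome is a telescoping product, and its logarithm is Lipschitz in the logarithms of the estimates. This one inequality covers a change in the stream, the error of the estimator, and the event that the estimator fails. The proof invokes no theorem about differential privacy, and it includes a complete analysis of the non-private estimator.
\end{abstract}

\section{Introduction}

Differential privacy (DP)~\cite{DMNS06} limits what a published statistic can reveal about any one record. When records arrive over time and the statistic is published again after each of them, the limit has to hold for an observer who has seen every publication. This is the \emph{continual release} model~\cite{DNPR10,CSS11}. If the data is also too large to store, the algorithm must meet this requirement while keeping only a small sketch.

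The $\ell_p$ frequency moments~\cite{AMS96} are a standard test case for small-space computation. Without privacy, they can be approximated in space $\max(1,n^{1-2/p})$, up to logarithmic factors~\cite{Ind06,IW05}. The main theorem of Epasto et al.~\cite{EMM23} says that private continual release costs only further logarithmic factors and a poly-logarithmic additive error. The purpose of this paper is to give a simple proof of that theorem.

\subsection{Computational Model}
The input is a stream $\mathcal{S}=(a_1,\dots,a_T)$, fixed in advance, with $T\geq 2$. Each $a_t$ is an element of a universe $\mathcal{U}$ of size $n$, or the empty symbol $\perp$. Write $f_a$ for the number of occurrences of $a$ among $a_1,\dots,a_t$. After reading $a_t$, the algorithm must output an estimate of
\[
F_t=\|(a_1,\dots,a_t)\|_p^p=\sum_{a\in\mathcal{U}:\,f_a>0}f_a^p .
\]
As in~\cite{EMM23}, space is counted in words that can hold a real number (but see Remark~\ref{rem:bits}), and running time is not restricted.

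\subsection{Our Results and Comparison to Prior Work}

\begin{theorem}[$\ell_p$ Frequency moment, informal version of Theorem~\ref{thm:main}]
Fix $p\in[0,\infty)$. The $\ell_p$ frequency moment has an $\varepsilon$-DP continual release algorithm which, with probability $0.9$, is accurate at all timestamps up to a factor $1+\eta$ and an additive error $\big(\frac{\log(Tn)}{\eta\varepsilon}\big)^{O(\max(1,p))}$. Its space is $\max(1,n^{1-2/p})\cdot\poly\big(\frac{\log(Tn)}{\eta\varepsilon}\big)$.
\end{theorem}

This is the main theorem of~\cite{EMM23}, except that the exponent in the space bound no longer grows with $p$. Our contribution is the proof, and we do not revisit the results of~\cite{EMM23} on heavy hitters or sliding windows.

\xhdr{The original proof.}
Epasto et al.\ make the level set method of~\cite{IW05} private piece by piece. Starting from private summing, they build private algorithms for distinct elements, CountSketch, $\ell_p$ heavy hitters and counts of low frequency elements. They then analyze high and low frequencies separately.

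\xhdr{The black-box proof.}
The closest work, and the simplest earlier route that we know, is that of Gogate, Tomashevsky and Zhou~\cite{GTZ26}. They run a non-private estimator of a monotone statistic and privately detect when it passes each of a geometric sequence of levels. We follow the same plan. Beyond the estimator, their argument has three parts.
\begin{enumerate}
\item At each level the estimate is clipped at a radius that solves a fixed-point equation. The sensitivity of the clipped estimate is bounded for those random seeds that are accurate on both neighboring streams.
\item Each level runs the sparse vector technique with Laplace noise, which has its own privacy and accuracy analysis. The privacy budget is divided among the levels.
\item The bad seeds leave only $(\varepsilon,\delta)$-DP. Pure privacy is obtained for a variant of the algorithm, by a separate conversion for mechanisms with a finite output range.
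\end{enumerate}
Our proof has no level-dependent clipping, no comparison of seeds across streams, no Laplace noise, no approximate privacy and no conversion. In their place are one identity, Equation~\eqref{eq:law}, and two short lemmas that are read off from it. Sections~\ref{sec:track} and~\ref{sec:moment} contain the entire reduction to the non-private estimator. That estimator is classical and could be cited, as it is in~\cite{GTZ26}. We prove it in Appendix~\ref{sec:missing}, so that no work is left to a reference.

\subsection{Our Techniques}

\xhdr{Measuring all errors by ratios.}
Neighboring streams have moments with ratio close to $1$, provided the moments exceed a poly-logarithmic value $\Gamma$. A sketch also errs by a ratio close to $1$. We therefore track $\max(F_t,\Gamma)$ and compare two sequences by the largest ratio between corresponding terms.

\xhdr{Coins with telescoping biases.}
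Let $w_t$ be a large power of the estimate at time $t$, and let $W_t=w_1+\dots+w_t$. A flag with parameter $c$ is raised at time $t$ with probability $w_t/(c+W_t)$, and then stays up. It is still down after time $t$ with probability exactly $c/(c+W_t)$. Because the power is large, the flag is a sharp threshold test. Because the formula involves only sums and ratios of positive numbers, it is stable under multiplicative changes of the estimates.

\xhdr{Pure privacy without a conversion.}
The stability holds for \emph{every} pair of estimate sequences, close or not. So even a sketch that fails completely can increase the probability of an outcome only by a factor $\exp(\poly\log)$. A sketch of poly-logarithmically larger size fails with probability far below the inverse of this factor. Hence failures make a negligible \emph{relative} contribution to the probability of every outcome, which is what pure privacy requires.

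\subsection{Related Work}
Geometric levels for exactly computed monotone statistics were used by Fichtenberger, Henzinger and Ost~\cite{FHO21}. An $(\varepsilon,\delta)$-DP reduction concurrent with~\cite{GTZ26} appears in~\cite{PRT26}.

The distribution of a single flag is not new. It is that of the sparse vector technique~\cite{DR14} with Gumbel noise, applied to $\ln w_t$. Durfee~\cite{Dur23} found the closed form for Gumbel noise and its description as an iterated exponential mechanism. For a single release, Blocki, Grigorescu, Mukherjee and Zhou~\cite{BGMZ22} privatize approximation algorithms as black boxes, and T\v{e}tek~\cite{Tet22} obtains pure privacy directly from concentration of the approximation error. Lemma~\ref{lem:dp} applies the latter principle to a whole sequence of releases. What we add is the observation that the closed form, taken on the logarithmic scale, makes this possible and removes the three steps listed above.

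The estimator in the appendix is a form of the precision sampling of Andoni, Krauthgamer and Onak~\cite{AKO11}, built on CountSketch~\cite{CCF02}. It reads off a $k$-th largest value as in priority sampling~\cite{DLT07}, and it duplicates coordinates as in~\cite{JW18}.

\section{Preliminaries}\label{sec:preli}

\subsection{Notation}
Let $[k]=\{1,\dots,k\}$. Throughout, $q=\max(1,p)$ and $\phi=\max(1,n^{1-2/p})$, with $\phi=1$ when $p=0$. Note that $0\leq F_1\leq\dots\leq F_T\leq T^q$. A number $v$ is a $(1+\eta,\gamma)$-approximation to $u$ if $u/(1+\eta)-\gamma\leq v\leq(1+\eta)u+\gamma$. For positive sequences $x$ and $y$ of length $T$, let
\[
\dis(x,y)=\max_{t\in[T]}|\ln x_t-\ln y_t| .
\]

\subsection{Differential Privacy}
Two streams are \emph{neighboring} if they differ at no more than one timestamp.

\begin{definition}[Differential privacy]
Let $\mathcal{A}(\mathcal{S})$ be the sequence of all $T$ outputs of an algorithm $\mathcal{A}$ on the stream $\mathcal{S}$. The algorithm is $\varepsilon$-DP if $\Pr[\mathcal{A}(\mathcal{S})\in\mathcal{O}]\leq e^{\varepsilon}\Pr[\mathcal{A}(\mathcal{S}')\in\mathcal{O}]$ for all neighboring $\mathcal{S},\mathcal{S}'$ and all sets $\mathcal{O}$.
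\end{definition}

We take $\varepsilon\in(0,1]$. For larger $\varepsilon$, run the algorithm with $\varepsilon=1$. (The bounds of~\cite{EMM23} must also be read with $\min(\varepsilon,1)$, since otherwise the space bound would tend to zero.)

\subsection{Non-Private Moment Estimation}

\begin{lemma}[Non-private estimator]\label{lem:sketch}
Let $p\geq0$ and $\alpha,\delta\in(0,0.5)$. There is a streaming algorithm with outputs $\hat F_1,\dots,\hat F_T$ such that, with probability at least $1-\delta$, we have $e^{-\alpha}F_t\leq\hat F_t\leq e^{\alpha}F_t$ for all $t\in[T]$. It uses space $\phi\cdot\poly(q\log(Tn)/\alpha)\cdot\log(1/\delta)$.
\end{lemma}

The proof is in Appendix~\ref{sec:missing}.

\section{Continual Released Tracking of a Sequence}\label{sec:track}
This section describes the coins. We show that their distribution is stable under multiplicative changes of the input, and that they track any input that is close to a non-decreasing sequence.

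\medskip
\begin{algorithm}[H]
\caption{Tracking by Flags}\label{alg:flags}
\KwIn{A stream of numbers $y_1,\dots,y_T\in[1,M]$.}
\Parameter{$M>1$, a base $\beta>1$, an integer $\lambda\geq1$, and $K=\lceil\log_\beta M\rceil$.}
\KwOut{An estimate $v_t$ at every timestamp $t$.}
Let $W_0\gets0$. For each $j\in[K]$, let $c_j\gets\beta^{j\lambda}$ and let flag $j$ be down.\\
\For{$t=1$ to $T$}{
  $w_t\gets y_t^{\lambda}$ and $W_t\gets W_{t-1}+w_t$.\\
  Independently raise each flag $j$ that is down, with probability $w_t/(c_j+W_t)$.\\
  Output $v_t=\beta^{J}$, where $J$ is the largest raised flag ($J=0$ if there is none).
}
\end{algorithm}
\medskip

Let $\tau_j\in[T]\cup\{\infty\}$ be the time at which flag $j$ is raised. For a fixed input $y$, the times $\tau_1,\dots,\tau_K$ are independent, and they determine all the outputs. A flag $j$ that is down stays down at time $s$ with probability $(c_j+W_{s-1})/(c_j+W_s)$. The product of these numbers telescopes, so for $t\in[T]$,
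\begin{equation}\label{eq:law}
\Pr[\tau_j>t]=\frac{c_j}{c_j+W_t},
\qquad
\Pr[\tau_j=t]=\frac{c_j}{c_j+W_{t-1}}\cdot\frac{w_t}{c_j+W_t}.
\end{equation}
Write $P_y(\sigma)$ for the probability that $(\tau_1,\dots,\tau_K)=\sigma$ on input $y$.

\begin{lemma}[Stability]\label{lem:stable}
For all $y,y'\in[1,M]^T$ and all $\sigma$, we have $P_y(\sigma)\leq e^{3K\lambda\cdot\dis(y,y')}P_{y'}(\sigma)$.
\end{lemma}
\begin{proof}
Let $d=\dis(y,y')$. Passing from $y'$ to $y$ changes each $w_t$, and hence each $c_j+W_t$, by a factor in $[e^{-\lambda d},e^{\lambda d}]$. By Equation~\eqref{eq:law}, $\Pr[\tau_j=\sigma_j]$ contains at most three such terms (one if $\sigma_j=\infty$). Multiply over $j\in[K]$.
\end{proof}

\begin{lemma}[Approximation guarantee]\label{lem:acc}
Let $x\in[1,M]^T$ be non-decreasing, and suppose the input $y$ satisfies $\dis(x,y)\leq\ln\beta$. With probability at least $1-KT^2\beta^{-\lambda}$, we have $\beta^{-3}x_t\leq v_t\leq\beta^{2}x_t$ for all $t\in[T]$.
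\end{lemma}
\begin{proof}
The assumptions give $(x_t/\beta)^\lambda\leq W_t\leq T(\beta x_t)^\lambda$. By Equation~\eqref{eq:law},
\begin{align*}
\beta^j\geq\beta^{2}x_t\quad&\Longrightarrow\quad\Pr[\tau_j\leq t]\leq W_t/c_j\leq T\beta^{-\lambda},\\
\beta^j\leq\beta^{-2}x_t\quad&\Longrightarrow\quad\Pr[\tau_j>t]\leq c_j/W_t\leq\beta^{-\lambda}.
\end{align*}
By a union bound over the $KT$ pairs $(j,t)$, with the stated probability none of these events occurs. The first line and $x_t\geq1$ then give $v_t\leq\beta^2x_t$. Let $j=\lfloor\log_\beta x_t\rfloor-2\leq K$. Either $j\leq0$, or flag $j$ is up at time $t$ by the second line. In both cases $v_t\geq\beta^j\geq\beta^{-3}x_t$.
\end{proof}

\section{Continual Released $\ell_p$ Frequency Moment Estimation}\label{sec:moment}
We now run Algorithm~\ref{alg:flags} on the non-private estimates.

\medskip
\begin{algorithm}[H]
\caption{$\ell_p$ Frequency Moment Estimation}\label{alg:moment}
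\KwIn{A stream $a_1,\dots,a_T\in\mathcal{U}\cup\{\perp\}$, and $\varepsilon\in(0,1]$, $\eta,\xi\in(0,0.5)$.}
\KwOut{An estimate of $F_t$ at every timestamp $t$.}
$M\gets T^q$, \ $\beta\gets1+\eta/4$, \ $K\gets\lceil\log_\beta M\rceil$, \ $\lambda\gets\lceil\log_\beta(2KT^2/\xi)\rceil$.\\
$D\gets3K\lambda$, \ $\alpha\gets\varepsilon/(5D)$, \ $\delta\gets\varepsilon\xi/(10M^{D})$, \ $\Gamma\gets(q/\alpha)^q$.\\
Start the estimator of Lemma~\ref{lem:sketch} with $(\alpha,\delta)$ and, independently, Algorithm~\ref{alg:flags} with $(M,\beta,\lambda)$.\\
\For{$t=1$ to $T$}{
  Give $a_t$ to the estimator and obtain $\hat F_t$.\\
  Give $y_t=\min(M,\max(1,\hat F_t/\Gamma))$ to Algorithm~\ref{alg:flags} and obtain $v_t$.\\
  Output $\Gamma\cdot v_t$.
}
\end{algorithm}
\medskip

For the analysis, let $x_t=\max(1,F_t/\Gamma)$. The sequence $x$ is non-decreasing and lies in $[1,M]^T$. Restricting two numbers to $[1,M]$ does not increase their ratio, so Lemma~\ref{lem:sketch} gives
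\begin{equation}\label{eq:close}
\dis(x,y)\leq\alpha\ \text{ with probability at least }1-\delta,
\qquad
\dis(x,y)\leq\ln M\ \text{ always}.
\end{equation}

\begin{lemma}[Sensitivity]\label{lem:sens}
If $x$ and $x'$ come from neighboring streams $\mathcal{S}$ and $\mathcal{S}'$, then $\dis(x,x')\leq\alpha$.
\end{lemma}
\begin{proof}
At any time $t$, the frequency vector of $\mathcal{S}$ is coordinatewise at most that of $\mathcal{S}'$ plus a standard basis vector. Hence $F_t^{1/q}\leq(F_t')^{1/q}+1$, by the triangle inequality if $p\geq1$ and by subadditivity of $u\mapsto u^p$ if $p<1$ (with $0^0=0$). Since $\Gamma^{1/q}=q/\alpha$ and $x'_t\geq1$,
\[
x_t^{1/q}\leq(x_t')^{1/q}+\alpha/q\leq e^{\alpha/q}(x_t')^{1/q}.
\]
So $x_t\leq e^\alpha x_t'$, and the same holds with the two streams exchanged.
\end{proof}

\begin{lemma}[DP guarantee]\label{lem:dp}
Algorithm~\ref{alg:moment} is $\varepsilon$-DP.
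\end{lemma}
\begin{proof}
On the stream $\mathcal{S}$, the raising times equal $\sigma$ with probability $Q_{\mathcal{S}}(\sigma)=\mathbb{E}[P_y(\sigma)]$, where the expectation is over the randomness of the estimator. Lemma~\ref{lem:stable} and Equation~\eqref{eq:close} give
\[
(1-\delta)\,e^{-D\alpha}\,P_x(\sigma)\ \leq\ Q_{\mathcal{S}}(\sigma)\ \leq\ \big(e^{D\alpha}+\delta M^{D}\big)\,P_x(\sigma).
\]
We have $D\alpha=\varepsilon/5$ and $\delta\leq\delta M^D\leq\varepsilon/10$. So both coefficients lie in $[e^{-2\varepsilon/5},e^{2\varepsilon/5}]$. The same holds for a neighboring stream $\mathcal{S}'$ and its sequence $x'$. By Lemmas~\ref{lem:stable} and~\ref{lem:sens},
\[
Q_{\mathcal{S}}(\sigma)\leq e^{2\varepsilon/5}P_x(\sigma)\leq e^{3\varepsilon/5}P_{x'}(\sigma)\leq e^{\varepsilon}Q_{\mathcal{S}'}(\sigma).
\]
Sum over all $\sigma$ whose output sequence lies in $\mathcal{O}$.
\end{proof}

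\begin{theorem}[Streaming continual release $\ell_p$ frequency moment estimation]\label{thm:main}
Let $p\geq0$, $\varepsilon\in(0,1]$ and $\eta,\xi\in(0,0.5)$, and put
\[
\Lambda=\frac{q\log(Tn/\xi)}{\eta\varepsilon}.
\]
Algorithm~\ref{alg:moment} is $\varepsilon$-DP in the streaming continual release model. With probability at least $1-\xi$, its output is a $(1+\eta,\Lambda^{O(q)})$-approximation to $F_t$ at every timestamp $t\in[T]$. It uses space $\phi\cdot\Lambda^{O(1)}$. The constants in both exponents are absolute.
\end{theorem}
\begin{proof}
Privacy is Lemma~\ref{lem:dp}.

For accuracy, note that $\alpha\leq1/\lambda\leq\ln\beta$. By Equation~\eqref{eq:close} and Lemma~\ref{lem:acc}, except with probability $\delta+KT^2\beta^{-\lambda}\leq\xi$, every output is within a factor $\beta^3\leq1+\eta$ of $\Gamma x_t=\max(F_t,\Gamma)$. It is therefore a $(1+\eta,2\Gamma)$-approximation to $F_t$.

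It remains to bound the parameters. We have $\Lambda\geq2$ and $\ln\beta\geq\eta/5$. So $K=O(\Lambda)$ and $\lambda=O(\Lambda^2)$, and then $1/\alpha$ and $\ln(1/\delta)=Dq\ln T+\ln(10/(\varepsilon\xi))$ are both $O(\Lambda^4)$. Thus $2\Gamma=\Lambda^{O(q)}$, and the estimator uses space $\phi\cdot\Lambda^{O(1)}$ by Lemma~\ref{lem:sketch}. Algorithm~\ref{alg:flags} adds only the current $W_t$ and the $K$ flags.
\end{proof}

\begin{remark}[Dependence on $p$]
The factor $q$ in $\Lambda$ contributes $q^{O(q)}$ to the additive error, which is a constant for fixed $p$. It is implicit in~\cite{EMM23}, where the analysis ends with relative error $(1+\eta)^{O(q)}$ and $\eta$ has to be rescaled. It is also necessary. For an integer $p\geq1$, streams with $p$ and $p+1$ copies of one element can be neighboring, and their moments are $p^p$ and at least $2p^p$. With $\varepsilon=1$ and $\eta=\xi=0.1$, additive error $p^p/3$ would give an event of probability at least $0.9$ on one stream and at most $0.1$ on the other.
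\end{remark}

\begin{remark}[Precision]\label{rem:bits}
The space bound does not depend on storing real numbers. Decrease $\eta$ to the inverse of an integer, and round each $y_t$ down to a multiple of a power of two of order $\alpha$. All coin biases are then rationals with $\Lambda^{O(1)}$ bits. The weights in Appendix~\ref{sec:missing} can be rounded to relative accuracy $\alpha/q$, and then also have $\Lambda^{O(1)}$ bits. Running the estimator with a constant fraction of $\alpha$ absorbs these roundings.
\end{remark}

\appendix
\section{Missing Details of Section~\ref{sec:preli}}\label{sec:missing}

\subsection{CountSketch}
For a vector $z$, let $z_{\tail}$ be $z$ with $k$ entries of largest absolute value set to zero.

\begin{lemma}[\cite{CCF02}]\label{lem:cs}
Let $b\geq8k$. A vector $z\in\mathbb{R}^N$ can be sketched under additive updates in $O(b\log N)$ words. With probability at least $0.9$, the sketch yields estimates with $|\hat z_i-z_i|\leq\sqrt{8/b}\,\|z_{\tail}\|_2$ for all $i$.
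\end{lemma}
\begin{proof}
Assign the coordinates pairwise independent uniform buckets in $[b]$ and, independently, pairwise independent uniform signs. Store the signed sum of each bucket, and estimate $z_i$ by its sign times the sum in its bucket. Another of the $k$ largest coordinates lands in that bucket with probability at most $k/b\leq1/8$. The error due to the remaining coordinates has second moment at most $\|z_{\tail}\|_2^2/b$, so it exceeds the stated bound with probability at most $1/8$. Take the median of $O(\log N)$ independent repetitions and a union bound over $i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sketch}}
It suffices to estimate $F=F_t$ at one fixed time within a factor $e^{3\alpha}$, with probability at least $0.7$. The lemma then follows by rescaling $\alpha$, taking the median of $O(\log(T/\delta))$ independent copies, and taking a union bound over $t$. If $p<\alpha/\ln T$, we replace $p$ by $\alpha/\ln T<1$. This changes $F$ by a factor of at most $e^\alpha$ and leaves $q=\phi=1$. So we may assume $p>0$ and aim for a factor $e^{2\alpha}$.

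Let $k=\lceil160/\alpha^2\rceil$ and $N=2kn$. Let $m\in[N,2N)$ be a power of two, and let $H=\sum_{i\leq m}1/i$. Choose a pairwise independent hash function $h:\mathcal{U}\times[2k]\to[m]$ with uniform values, and define $z\in\mathbb{R}^N$ by
\[
z_{a,i}=f_a\cdot\big(m/h(a,i)\big)^{1/p}.
\]
An arrival of $a$ adds the weight $(m/h(a,i))^{1/p}$ to the coordinate $(a,i)$ for each $i\in[2k]$. We maintain the sketch of Lemma~\ref{lem:cs} for $z$, independently of $h$, with $b=\lceil640\,kH\phi\,q^2/\alpha^2\rceil$. To answer, we scan the coordinates, find the $k$-th largest estimate $\hat z_*$, and output $\max(\hat z_*,0)^p/2$. The space is $O(b\log N)=\phi\cdot\poly(q\log(Tn)/\alpha)$.

If $F=0$ the output is $0$, so assume $F>0$. Let $z_*$ be the $k$-th largest entry of $z$.

\begin{claim}\label{cla:kth}
With probability at least $0.9$, we have $2Fe^{-\alpha}\leq z_*^p\leq2Fe^{\alpha}$.
\end{claim}
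\begin{proof}
For $\theta\geq F$, let $X_\theta$ count the coordinates with $z_{a,i}^p\geq\theta$. The coordinate $(a,i)$ is counted with probability $\lfloor mf_a^p/\theta\rfloor/m$. Since $N\leq m$,
\[
2kF/\theta-1\leq\mathbb{E}[X_\theta]\leq2kF/\theta,
\]
and pairwise independence gives $\mathrm{Var}[X_\theta]\leq\mathbb{E}[X_\theta]\leq2k$. The mean is at most $k-k\alpha/2$ for $\theta=2Fe^{\alpha}$, and at least $k+k\alpha/2$ for $\theta=2Fe^{-\alpha}\geq F$. By Chebyshev's inequality, $X_\theta<k$ in the first case and $X_\theta\geq k$ in the second, each except with probability $8/(k\alpha^2)\leq0.05$.
\end{proof}

We have $\mathbb{E}\|z\|_p^p=2kHF$, so $\|z\|_p^p\leq20kHF$ with probability at least $0.9$ by Markov's inequality. With probability at least $0.7$, this event and the events of Claim~\ref{cla:kth} and Lemma~\ref{lem:cs} all hold. Assume that they do.

Since $z_*^p\geq F$, the vector $u=z_{\tail}/z_*$ has entries in $[0,1]$ and $\|u\|_p^p\leq20kH$. If $p\leq2$, then $\|u\|_2^2\leq\|u\|_p^p$. If $p>2$, then $\|u\|_2^2\leq(2kn)^{1-2/p}(20kH)^{2/p}$ by H\"older's inequality. In both cases $\|u\|_2^2\leq20kH\phi$, so our choice of $b$ gives
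\[
\|\hat z-z\|_\infty\leq\frac{\alpha}{2q}\,z_*.
\]
The $k$-th largest entry of a vector moves by no more than the largest change in an entry. Hence $|\hat z_*-z_*|\leq\alpha z_*/(2q)$, and $\hat z_*^p$ is within a factor $e^{\alpha}$ of $z_*^p$. By Claim~\ref{cla:kth}, the output is within a factor $e^{2\alpha}$ of $F$. \qed

\end{document}
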